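\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{Stable Menus of Up to Six Public Goods: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A menu of public goods is $(t,u)$-stable if each good on it has at least $t$
users and no good off it would attract $u$ users. Fish, Gonczarowski, and Hart
proved that with at most six goods, such a menu exists whenever $u\ge 2t-1$.
Their proof analyzes the cycles of a greedy algorithm for three and four goods,
and relies on an SMT solver for five and six. We give one short, elementary
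argument for all of these cases, including incomplete preference lists. It
requires no computer. The goods of a minimal counterexample must split into
three pairs arranged in a cycle, and counting agents rules out such a cycle.
\end{abstract}

\section{Introduction}

\textbf{Which reading groups should a department run?} Each student will attend
the group that they like best among those that meet. A group with too few
members folds, and a topic for which many students would leave their current
groups is hard to refuse. Since starting one group can drain another, it is not
clear that the department can avoid both troubles at once. \citet{FGH}
formalized this problem and determined exactly when a solution is guaranteed if
there are at most six topics. \textbf{Can their guarantee be verified by hand?}
This paper shows that it can, in a few pages.

\paragraph{Stability.}
There are $g$ public goods, and each agent ranks some of them. When a menu of
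goods is offered, each agent uses the highest-ranked good on it, if they rank
any. The menu is $(t,u)$-stable if every offered good has at least $t$ users,
and every other good would have fewer than $u$ users if it were added.

\paragraph{Existence.}
The result that we reprove is the main existence theorem for this model.

\begin{theorem}[{\citealp[Theorem 1.3]{FGH}}]\label{thm:main}
Let $g\le 6$, and let $t,u$ be positive integers with $u\ge 2t-1$. Then a
$(t,u)$-stable menu exists for all preference lists, complete or incomplete,
over $g$ public goods.
\end{theorem}

The same paper shows that neither hypothesis can be relaxed: the statement fails
for three goods when $u=2t-2$, and it fails for seven goods. Its proof of
Theorem~\ref{thm:main} has two parts. For $g\le4$, it classifies the cycles of a
greedy algorithm. For $g=5,6$, it encodes the existence of a counterexample as a
formula with one integer variable per preference list ($1{,}957$ lists when
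$g=6$), which an SMT solver reports to be unsatisfiable.

\paragraph{A Short Proof.}
Say that a menu \emph{starves} a good if fewer than $t$ agents would switch from
the menu to that good. We show that in a minimal counterexample, some pair of
goods starves both goods of another pair. In the end, the reason is that six
goods form $20$ triples but only $15$ pairs. This relation then propagates, so
that the goods split into three pairs, each starving the next in a cycle.
Finally, from such a cycle we obtain a set of agents whose size is both at most
$3(t-1)$ and greater than $3(t-1)$. The argument treats all $g\le6$ together and
invokes no outside result.

\subsection{Related Work}

The closest work is \citet{FGH}. Besides the model and the theorem, we take two
ideas from it. The reductions behind Lemma~\ref{lem:reduce}, which remove very
popular and rarely listed goods, come from its Appendix~A. Special cases of the
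triangle inequality in Lemma~\ref{lem:triangle} drive the analysis of four goods
in its Section~4.1. We prove both lemmas here. More recently, \citet{Fish}
reports improved upper and lower bounds for larger numbers of goods, obtained
with language models. We know of no earlier computer-free proof of
Theorem~\ref{thm:main} for $g=5$ or $g=6$.

Two classical ideas about directed graphs guided our argument. Ruling out an
objection to a menu in two steps (``covering'' below) is modeled on the
quasi-kernels of \citet{CL}. The intersection property~\eqref{eq:meet} is a
variant of Sch\"utte's property for pairs of vertices, which no tournament on
three to six vertices has \citep[see][]{Erdos}.

\section{Model and Notation}

A \emph{menu selection problem} consists of a finite set $G$ of goods and
finitely many agents. Each agent has a strictly ordered \emph{list} of some of
the goods, possibly none. A \emph{menu} is a subset of $G$. For a menu $O$ and a
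good $j\notin O$, let $|j\succ O|$ be the number of agents who list $j$ and list
no good of $O$ before it. These are the agents who use $j$ when $O\cup\{j\}$ is
offered. We abbreviate $O\cup\{j\}$ to $O+j$, $O\setminus\{j\}$ to $O-j$, and
$\{a,b,c\}$ to $abc$, and similarly for sets of other sizes.

\begin{definition}[Stability]
A menu $O$ is \emph{feasible} if $|j\succ O-j|\ge t$ for all $j\in O$. A good
$j\notin O$ \emph{contests} $O$ if $|j\succ O|\ge u$, and $O$ is
\emph{uncontestable} if no good contests it. A feasible and uncontestable menu
is \emph{$(t,u)$-stable}, or simply \emph{stable}.
\end{definition}

Raising $u$ preserves stability, so throughout the paper we set
\[ s:=t-1 \qquad\text{and}\qquad u:=2s+1. \]
Thus $j$ contests $O$ exactly when $|j\succ O|>2s$.

\begin{definition}[Starving; Weak Goods; Dominating Menus]
A menu $O$ \emph{starves} a good $j\notin O$, written $O\to j$, if
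$|j\succ O|\le s$. We write $O\to K$ if $O$ starves every good in the set $K$.
A good $j\in O$ is \emph{weak in $O$} if $O-j\to j$. A menu $O$ is
\emph{dominating} if $O\to G\setminus O$.
\end{definition}

A menu is feasible exactly when it has no weak good, and a dominating menu is
uncontestable. We use the following fact without further mention.

\begin{fact}[Monotonicity]
Enlarging $O$ cannot increase $|j\succ O|$. In particular, a good that is weak
in a menu is weak in every larger menu.
\end{fact}

\section{Simple Properties of a Counterexample}

We begin with an inequality that holds in every problem and links the two
thresholds $s$ and $2s$.

\begin{lemma}[Triangle inequality]\label{lem:triangle}
For every menu $O$ and distinct goods $j,k\notin O$,
\[ |j\succ O|\le |j\succ O+k|+|k\succ O+j|. \]
Hence, if $j$ contests $O$, then $j$ and $k$ are not both weak in $O+j+k$.
\end{lemma}

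\begin{proof}
An agent who uses $j$ when $O+j$ is offered uses $j$ or $k$ when $O+j+k$ is
offered.
\end{proof}

In particular, if $O\to k$ and $O+k\to j$, then $j$ does not contest $O$. In
this case we say that $O$ \emph{covers $j$ through $k$}.

The next lemma is a routine reduction, proved in Appendix~\ref{app:reduce}.

\begin{lemma}[Reduction]\label{lem:reduce}
If Theorem~\ref{thm:main} fails, then it fails for a problem with exactly six
goods in which every good heads at most $s$ lists, and every good appears either
on no list or on more than $s$ lists.
\end{lemma}

\emph{From here through the end of Section~\ref{sec:proof}, we suppose that the
theorem fails and fix such a counterexample.} Since no menu is stable, every
uncontestable menu has a weak good, and every menu without a weak good is
contested.

\begin{lemma}\label{lem:basic}
The counterexample has the following properties.
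\begin{enumerate}[(a)]
\item Every menu of four goods has a weak good.
\item If $S$ is dominating and $x$ is weak in $S$, then $S-x$ is uncontestable,
and so has a weak good. Hence every dominating menu has at least two weak goods.
\item Every singleton is contested, and no pair is dominating.
\item If $S$ is dominating and all of its weak goods lie in a pair
$P\subseteq S$, then $S\setminus P\to P$. In particular, if a triple $P+x$ is
dominating, then $P\to x$ or $x\to P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The list of an agent counted by $|j\succ O|$ is headed by a good outside
$O$. If $|O|=4$, there are at most $2s$ such agents, so $O$ is uncontestable.

(b) The menu $S-x$ starves $x$ and covers every good outside $S$ through $x$.
For the last assertion, $S$ has some weak good $x$ because it is uncontestable,
and a weak good of $S-x$ is a second one.

(c) Suppose that $\{a\}$ is uncontestable. Then $a$ is weak in it, so $a$
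appears on at most $s$ lists, and thus on none. But then $\emptyset$ is
uncontestable as well, and hence stable. By~(b), a dominating pair would contain
an uncontestable singleton.

(d) Write $P=xy$. By~(b), both $x$ and $y$ are weak in $S$, and $S-x$ has a weak
good. That good is weak in $S$, so it is $y$. Thus $S\setminus P\to y$, and
symmetrically $S\setminus P\to x$.
\end{proof}

\section{Existence of Stable Menus for \texorpdfstring{$g\le6$}{g<=6}}
\label{sec:proof}

The plan is to find a pair that starves another pair (Section~\ref{sec:pair}),
extend it to a cycle of three pairs (Section~\ref{sec:cycle}), and show that
this cycle cannot exist (Section~\ref{sec:count}).

\subsection{A Pair That Starves a Pair}\label{sec:pair}

\begin{lemma}\label{lem:pair}
Some pair starves two goods.
\end{lemma}

\begin{proof}
Suppose that every pair starves at most one good. For each good $x$, let $W(x)$
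be the set of weak goods of $G-x$. Applying Lemma~\ref{lem:basic}(a) to $G-x-y$
gives
\begin{equation}\label{eq:meet}
W(x)\cap W(y)\ne\emptyset\qquad\text{for all distinct }x,y\in G.
\end{equation}
Define a directed graph on $G$ with an arc from $x$ to each good of $G-x$ that
is \emph{not} in $W(x)$. Call two distinct goods \emph{neighbors} if an arc
joins them in at least one direction, and \emph{non-neighbors} otherwise. Then
$x$ and $y$ are non-neighbors exactly when $G-x-y$ is dominating.

\medskip\noindent
\emph{Step 1: A good that has both an outgoing arc and a non-neighbor has
exactly one of each.}
Let $x$ have an arc to $a$ and a non-neighbor $y$. The menu $S:=G-x-y$ is
dominating, and $a$ is not weak in $S$ or in any subset of it. Write $S=abcd$,
where $d$ is weak in $S$, and apply Lemma~\ref{lem:basic}(b) three times.
\begin{itemize}
\item The menu $S-d$ has a weak good, say $c$. So $ab\to c$, and $c$ is weak
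in $S$.
\item The menu $S-c$ has a weak good. It is not $d$, as $ab$ already starves
$c$. So $ad\to b$, and $b$ is weak in $S$.
\item The menu $S-b$ has a weak good. It is not $c$, as $ad$ already starves
$b$. So $ac\to d$.
\end{itemize}
Thus $b,c,d,y\in W(x)$, and the arc to $a$ is the only one leaving $x$. We have
also shown that every pair in $S$ that contains $a$ starves a good of $S$.
Suppose that $x$ has a second non-neighbor; by the cyclic symmetry among
$b,c,d$, we may take it to be $d$. The same argument with $G-x-d$ in place of
$S$ shows that $ac$ starves a good of $G-x-d$. Since $ac$ also starves $d$, this
is a contradiction.

\medskip\noindent
\emph{Step 2: There are no arcs.}
Suppose otherwise. Over the goods that have an outgoing arc, the out-degrees sum
to the number of arcs, and the in-degrees sum to no more. So one such good $e$
has in-degree at most its out-degree. If $e$ had a non-neighbor, then by Step~1
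it would have out-degree one and four neighbors, and hence in-degree at least
three. So $e$ has five neighbors. Its out-degree is therefore at least three;
that is, $|W(e)|\le2$.

Let $e$ have an arc to $z$. By~\eqref{eq:meet}, choose $x\in W(e)\cap W(z)$ and
then $y\in W(e)\cap W(x)$. As $y\ne x$, we have $W(e)=\{x,y\}$, so
\eqref{eq:meet} for $e$ and $y$ gives $x\in W(y)$. Thus $y$ is a non-neighbor of
$x$. Moreover, $x$ is a neighbor of $e$ that lies in $W(e)$, so $x$ has an arc
to $e$. By Step~1, $x$ has no arc to $z$. Since $x\in W(z)$ and $z\notin W(e)$,
the good $z$ is a second non-neighbor of $x$, contradicting Step~1.

\medskip\noindent
\emph{Step 3: Counting triples.}
By Step~2, every menu of four goods is dominating. So if $O$ is a triple and
$j,k\notin O$ are distinct, then $j$ and $k$ are both weak in $O+j+k$. By
Lemma~\ref{lem:triangle}, every triple is uncontestable, and hence has the form
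$P+x$ with $P\to x$. There are $20$ triples and $15$ pairs, so some pair $P$
serves for two different triples. This pair starves two goods.
\end{proof}

\subsection{A Cycle of Three Pairs}\label{sec:cycle}

To extend the relation just found, we first show that a single good cannot take
the place of the pair.

\begin{lemma}\label{lem:single}
No singleton starves two goods.
\end{lemma}

\begin{proof}
Suppose that $a\to bc$, and let $d,e,f$ be the other goods. We first claim that
\begin{equation}\label{eq:none}
ax\not\to y\qquad\text{for all distinct }x,y\in\{d,e,f\}.
\end{equation}
Suppose, say, that $ad\to e$. Then $adf$ is dominating. Since $ad$ is not,
Lemma~\ref{lem:basic}(d) gives $f\to ad$. In particular $af\to d$, and the same
reasoning now gives $e\to af$. So $\{e\}$ starves $a$ and $f$, covers $b$ and
$c$ through $a$, and covers $d$ through $f$. This contradicts
Lemma~\ref{lem:basic}(c) and proves~\eqref{eq:none}.

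The menu $S:=adef$ is dominating. If $x\ne a$ is weak in $S$, then $S-x$ has a
weak good, which by~\eqref{eq:none} can only be $a$. Such an $x$ exists, since
$S$ has two weak goods. Hence $a$ is weak in $S$, and so $S-a$ has a weak good,
say $f$. Then $de\to f$, and taking $x=f$ above gives $de\to a$. As $de$ covers
$b$ and $c$ through $a$, it is uncontestable and has a weak good. Thus $d\to e$
or $e\to d$, contradicting~\eqref{eq:none}.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $A,B,C$ be pairs that partition $G$. If $A\to B$, then $C$ is feasible and
$C\to A$.
\end{lemma}

\begin{proof}
Write $C=cc'$, and suppose that $A+c\to c'$. Then $A+c$ is dominating, so
$A\to c$ by Lemmas~\ref{lem:basic}(d) and~\ref{lem:single}. Now $A+c'$ is
dominating, so likewise $A\to c'$. This makes the pair $A$ dominating, which is
impossible. Hence $c'$ is not weak in $A\cup C$, and by symmetry neither is $c$.
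It follows that $C$ is feasible, and Lemma~\ref{lem:basic}(d), applied to the
dominating menu $A\cup C$, gives $C\to A$.
\end{proof}

\subsection{Impossibility of the Cycle}\label{sec:count}

\begin{lemma}\label{lem:nocycle}
There is no partition of $G$ into feasible pairs $A,B,C$ with
$A\to B\to C\to A$.
\end{lemma}

\begin{proof}
Suppose that there is, and write $A=aa'$, $B=bb'$, and $C=cc'$.

\medskip\noindent
\emph{Step 1: Choosing one good from each pair.}
Since $A$ is feasible and starves $B$, it is contested by a good of $C$, say
$c$. We may also assume that $A+c$ is uncontestable. Indeed,
\[ |c'\succ A+c|+|c\succ A+c'|\le4s, \]
because the two terms count disjoint sets of agents whose lists are headed by
goods of $B\cup C$. So if $A+c$ is contested, necessarily by $c'$, then $c'$
contests $A$ and $A+c'$ is uncontestable, and we swap the names of $c$ and $c'$.
In the same way, we name the other goods so that $a$ contests $B$, $b$ contests
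$C$, and $B+a$ and $C+b$ are uncontestable.

Call a menu with exactly one good from each pair a \emph{transversal}. Each
$x\in B$ is weak in $A+c+x$, so by Lemma~\ref{lem:triangle}, $c$ is not.
Therefore $c$ is not weak in any transversal. By symmetry, neither is $a$ or
$b$.

\medskip\noindent
\emph{Step 2: Finding two menus contested by the same good.}
The transversal $abc$ has no weak good, so it is contested. Our assumptions so
far are invariant under rotating the three pairs, so we may assume that $c'$
contests it. Since $B\to c'$, the good $c'$ is weak in $abc+c'+b'=G-a'$. By
Lemma~\ref{lem:triangle}, $b'$ is not weak in $G-a'$, and hence not in any menu
that omits $a'$.

The uncontestable menu $B+a=abb'$ has a weak good. It is not $b'$, and it is not
$a$, which contests $B$. Thus $ab'\to b$. Consequently, each of the transversals
$ab'c$ and $ab'c'$ starves $b$, and covers the missing good of $C$ through $b$.
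So only $a'$ can contest either of them.

None of $a,b',c$ is weak in $ab'c$, so $a'$ contests $ab'c$. Since $C\to a'$,
the good $a'$ is weak in $ab'c+a'+c'$, and by Lemma~\ref{lem:triangle}, $c'$ is
not. Hence none of $a,b',c'$ is weak in $ab'c'$, so $a'$ contests $ab'c'$ too.

\medskip\noindent
\emph{Step 3: Counting agents.}
By inclusion--exclusion, Step~2, and $C\to a'$,
\[
|a'\succ ab'|\;\ge\;|a'\succ ab'c|+|a'\succ ab'c'|-|a'\succ ab'cc'|
\;>\;2s+2s-s\;=\;3s.
\]
On the other hand, $abb'$ is uncontestable and $ab'\to b$, so
Lemma~\ref{lem:triangle} gives
\[
|a'\succ ab'|\;\le\;|a'\succ abb'|+|b\succ aa'b'|\;\le\;2s+s\;=\;3s.
\]
This is a contradiction.
\end{proof}

The theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, take a counterexample as in Lemma~\ref{lem:reduce}. By
Lemma~\ref{lem:pair}, its goods can be partitioned into pairs $A,B,C$ with
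$A\to B$. Three successive applications of Lemma~\ref{lem:rotate} show that $C$
is feasible and starves $A$, that $B$ is feasible and starves $C$, and that $A$
is feasible. This contradicts Lemma~\ref{lem:nocycle}.
\end{proof}

\section{Discussion}

The proof never enumerates preference lists. After the reduction, the only
inequalities that it uses are monotonicity, the triangle inequality, two counts
of first choices, and one instance of inclusion--exclusion. Incomplete lists
cause no extra work. In fact they help, since they let the reduction discard
goods by shortening lists, so that the single case $g=6$ contains all smaller
ones.

The argument is specific to six goods, as it must be in view of the seven-good
counterexample of \citet{FGH}. The size of $G$ matters most visibly in the
degree count of Lemma~\ref{lem:pair}, and in Lemma~\ref{lem:rotate}, where
removing two pairs leaves exactly one more. We obtain no new bound for $g\ge7$;
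see \citet{Fish} for progress on that question.

\appendix

\section{Proof of the Supporting Lemma}\label{app:reduce}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Since $t,u\ge1$, a good that nobody lists belongs to no feasible menu and
contests no menu. Adding such goods therefore turns any counterexample into one
with exactly six goods. Among the six-good counterexamples for the given $t$ and
$u$, choose one in which the total length of the lists is smallest.

Suppose that a good $j$ heads more than $s$ lists. From every list containing
$j$, delete $j$ and everything after it. By minimality the new problem has a
stable menu $O$, and $j\notin O$ because nobody lists $j$ there. For every good
$k\ne j$ and every menu $Q\subseteq G-j-k$, the value of $|k\succ Q|$ in the new
problem equals that of $|k\succ Q+j|$ in the original one. In the original
problem, moreover, $j$ has at least $t$ users whenever it is offered. So $O+j$
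is stable in the original problem, a contradiction.

Suppose next that a good $j$ appears on at least one and at most $s$ lists.
Delete $j$ alone from these lists. Again the new problem has a stable menu $O$
with $j\notin O$. The counts $|k\succ Q|$ that do not involve $j$ are unchanged,
and $|j\succ O|\le s$ in the original problem. So $O$ is stable in the original
problem, a contradiction.
\end{proof}

\end{document}
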